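\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,fullpage,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{coro}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\MT}{\mathsf{MT}(\mathbb{Z})}
\newcommand{\dR}{\mathrm{dR}}
\newcommand{\B}{\mathrm{B}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Ext}{Ext}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title{Integral zeta motives and the cost of isolating a zeta value}
\author{Claude}
\date{Autonomous unpublished manuscript}

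\begin{document}

\begin{abstract}
We compute Dupont's zeta motives with integer instead of rational coefficients. We give an explicit basis of integral cycles, and deduce closed contour formulas, with optimal denominators, for the coefficients of all the zeta values in the associated linear forms. The integral structure reveals an obstruction to the vanishing of coefficients in any mixed Tate motive over~$\ZZ$: if an integral class has period~$c\,\zeta(n)$ with~$n$ odd, then a factor~$(n-1)!$ must be accounted for by~$c$, by periods of lower weight, or by the group~$K_{2n-2}(\ZZ)$. Our bound is optimal whenever this group vanishes. We deduce that the rank of the odd zeta motive is minimal up to a factor~$2+o(1)$, and that none of Brown's cellular motives of dimension~$n\geq4$ isolates~$\zeta(n)$. The last statement is unconditional for~$n$ even and for~$n=5$; for the other~$n$ it follows from the Kummer--Vandiver conjecture.
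\end{abstract}

\maketitle

\section{Introduction}

\subsection{Constructing cycles for linear forms in zeta values}

Let~$n\geq 2$. The approximations to~$\zeta(2)$ of Beukers~\cite{Beu} and Rhin--Viola~\cite{RV}, and the linear forms in odd zeta values of Ball--Rivoal~\cite{BR}, all come from integrals
$$\int_{[0,1]^n}\omega\qquad\text{with}\qquad \omega=\frac{P(x_1,\ldots,x_n)}{(1-x_1\cdots x_n)^N}\,dx_1\cdots dx_n\ ,\quad P\in\Q[x_1,\ldots,x_n]\ .$$
Call~$\omega$ \emph{integrable} when the integral converges absolutely. Dupont~\cite{Dup} realized these integrals as periods of a mixed Tate motive~$\Z^{(n)}=H^n(Y_n,\partial Y_n)$, the \emph{zeta motive}, and computed its period matrix over~$\Q$. He deduced that
\begin{equation}\label{eq: dupont}
\int_{[0,1]^n}\omega=a_0(\omega)+\sum_{k=2}^na_k(\omega)\,\zeta(k)\ ,\qquad a_k(\omega)=(2\pi i)^{-k}\int_{\sigma_k}\omega\quad(2\leq k\leq n)\ ,
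\end{equation}
where the~$a_k(\omega)$ are rational and the~$\sigma_k$ are certain relative cycles with rational coefficients. Only~$\sigma_n$ is explicit there, and the description of the other cycles is left open~\cite[\S1.3 and Remark 5.2]{Dup}.

Our first result solves this problem and replaces~$\Q$ by~$\ZZ$. Let~$\Delta=\{s\in\R_{\geq0}^n: s_1+\cdots+s_n=1\}$. For~$j\in\ZZ$ we consider the relative cycle
\begin{equation}\label{eq: Gamma}
\Gamma_j:\ \{u\in\C:|u-2\pi ij|=1\}\times\Delta\longrightarrow(\C^*)^n-\{x_1\cdots x_n=1\}\ ,\qquad(u,s)\mapsto(e^{-s_1u},\ldots,e^{-s_nu})\ ,
\end{equation}
oriented as in~\S\ref{par: cycles}.

\begin{thm}\label{thm: cycles}
\begin{enumerate}
\item For every integrable~$\omega$ and every~$j\in\ZZ$ we have
$$\int_{\Gamma_j}\omega=\sum_{k=2}^n(2\pi i)^k\,a_k(\omega)\,\frac{j^{k-1}}{(k-1)!}\ .$$
\item The cycles~$[0,1]^n,\Gamma_1,\ldots,\Gamma_{n-1}$ form a~$\ZZ$-basis of~$H_n(Y_n,\partial Y_n;\ZZ)$. In this basis~$\Z^{(n)}$ has the period matrix
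$$\begin{pmatrix}
1&1!\,\zeta(2)&2!\,\zeta(3)&\cdots&(n-1)!\,\zeta(n)\\
0&(2\pi i)^2&(2\pi i)^3&\cdots&(2\pi i)^n\\
0&2\,(2\pi i)^2&2^2(2\pi i)^3&\cdots&2^{n-1}(2\pi i)^n\\
\vdots&\vdots&\vdots&&\vdots\\
0&(n-1)(2\pi i)^2&(n-1)^2(2\pi i)^3&\cdots&(n-1)^{n-1}(2\pi i)^n
\end{pmatrix}.$$
\item Write~$(\log(1+T))^{k-1}=\sum_m\lambda_{k,m}T^m$. Then \eqref{eq: dupont} holds with
$$\sigma_k=\sum_{m=k-1}^{n-1}\lambda_{k,m}\sum_{j=1}^m(-1)^{m-j}\binom mj\,\Gamma_j\ .$$
The least~$d\geq1$ for which the class of~$d\,\sigma_k$ is integral is the least common denominator of the~$\lambda_{k,m}$,~$m<n$. For~$k=2$ it is~$\mathrm{lcm}(1,\ldots,n-1)$.
\end{enumerate}
\end{thm}

Inverting the coordinates exchanges~$\Gamma_j$ and~$\Gamma_{-j}$. So if~$\omega$ is invariant (resp.\ anti-invariant) under inversion, the polynomial in~(1) is even (resp.\ odd). This is the parity theorem~\cite[Theorem 1.2]{Dup}.

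\subsection{Constructing extensions with integer coefficients}

The quotient~$\Z^{(n)}/\Q(0)$ is the sum of the~$\Q(-k)$ for~$2\leq k\leq n$. Let~$\mathcal{E}_k\subset\Z^{(n)}$ be the preimage of~$\Q(-k)$. Over~$\Q$ it is split for~$k$ even, and it spans~$\Ext^1(\Q(-k),\Q(0))$ for~$k$ odd. To state what happens over~$\ZZ$ we use two sequences of integers. Let~$w_k=2$ for~$k$ odd, and let~$w_k$ be the denominator of~$B_k/2k$ for~$k$ even, so that~$w_2=24$, $w_4=240$, $w_6=504$. For~$k\geq3$ odd put
$$h_k=|K_{2k-2}(\ZZ)|\ .$$
One knows that~$h_3=h_5=1$, and the Kummer--Vandiver conjecture is equivalent to~$h_k=1$ for all~$k$. Integral structures and their extension groups are defined in~\S\ref{sec: integral}.

\begin{thm}\label{thm: extensions}
With the lattice induced by~$H^n(Y_n,\partial Y_n;\ZZ)$, the motive~$\mathcal{E}_k$ is an extension of~$\ZZ(-k)$ by~$\ZZ(0)$ with period~$(k-1)!\,\zeta(k)$.
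\begin{enumerate}
\item For~$k$ even, its class generates~$\Ext^1(\ZZ(-k),\ZZ(0))\cong\ZZ/w_k$.
\item For~$k$ odd, its class in~$\Ext^1(\ZZ(-k),\ZZ(0))\cong\ZZ\oplus\ZZ/2$ is~$(h_k,0)$.
\end{enumerate}
\end{thm}

Thus the even zeta values no longer split off. The odd ones generate all the extension groups modulo torsion if and only if the Kummer--Vandiver conjecture holds.

\subsection{Obstructing the vanishing of coefficients}

For diophantine purposes one wants integrals in which~$\zeta(n)$ is accompanied by as few other periods as possible~\cite[\S1.4]{Bro16}. Passing from~$\Z^{(n)}$ to~$\mathcal{E}_n$ removes all the intermediate zeta values, but multiplies the basic period by~$(n-1)!$. We show that such a cost appears in every construction.

Let~$M$ be a mixed Tate motive over~$\ZZ$ with weights in~$[0,2n]$ and with an integral structure, and let~$\sigma$ be an integral homology class. We denote by~$S(\sigma)\subset\{1,\ldots,n-1\}$ the set of the intermediate weights of the motivic periods along~$\sigma$, where~$\zeta(k)$ is counted as having weight~$k$. We consider de Rham classes~$v$ of top weight which are \emph{integral} and \emph{of zeta type}; see Definition~\ref{def: main}. The first condition holds for a form~$\mathrm{dlog}f_1\wedge\cdots\wedge\mathrm{dlog}f_n$ on an affine~$n$-fold. The second holds whenever~$M/W_0M$ is semisimple, as for~$\Z^{(n)}$, and whenever all the elements of~$S(\sigma)$ have the parity of~$n$. For~$S\subset\{1,\ldots,n-1\}$ we put
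$$w(S)=\prod_{k\in S}w_{n-k}\ .$$

\begin{thm}\label{thm: cost}
Let~$v$ be integral and of zeta type, and let~$S=S(\sigma)$.
\begin{enumerate}
\item If~$n$ is even, then~$\displaystyle\langle\sigma,v\rangle\in\frac{(2\pi i)^n}{w_n\,w(S)}\,\ZZ$.
\item If~$n$ is odd, then~$\mathrm{Re}\,\langle\sigma,v\rangle=c\,\zeta(n)$ with~$\displaystyle c\in\frac{(n-1)!}{h_n\,w(S)}\,\ZZ$.
\end{enumerate}
Conversely, for every odd~$n\geq3$ and every~$S\subset\{3,5,\ldots,n-2\}$ there is such a triple~$(M,\sigma,v)$ with~$S(\sigma)=S$ and~$c=(n-1)!/w(S)$.
\end{thm}

The prime~$3$ gives a bound which does not involve~$h_n$.

\begin{coro}\label{coro: quarter}
In Theorem~\ref{thm: cost}~(2), write~$n=2m+1$ and assume that~$c\neq0$. Then the number of odd elements of~$S(\sigma)$ is at least
$$\ord_3\big((2m)!/m!\big)-\ord_3(c)=n/4-\ord_3(c)+O(\log n)\ .$$
\end{coro}

In Dupont's odd zeta motive one has~$c=2$ and~$S=\{3,5,\ldots,n-2\}$. Hence no motive in which~$2\zeta(n)$ is the period of an integral class of zeta type can dispense with much more than half of the odd weights.

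Our last result concerns the \emph{cellular motives} of Brown~\cite{Bro16}, which are attached to pairs of cells~$\delta,\delta'$ of~$\M_{0,n+3}(\R)$; see~\S\ref{sec: moduli}. For~$n=2,3$ they have rank two, and they underlie Ap\'ery's proofs. Brown asks either to produce moduli space motives with prescribed vanishing, or to show that this cannot be done~\cite[\S1.4]{Bro16}.

\begin{thm}\label{thm: cellular}
Consider a cellular motive of dimension~$n\geq4$, with integration cell~$\delta$.
\begin{enumerate}
\item If~$n$ is even or~$n=5$, then~$S(\delta)\neq\varnothing$. In particular the motive does not have rank two.
\item The same holds for odd~$n\geq7$, unless~$h_n>5\,(n-1)!/\pi^{n-1}$.
\item There is an absolute constant~$\varepsilon>0$ with the following property. If~$n$ is odd and large enough,~$h_n\leq2^n$, and~$S(\delta)$ consists of odd integers, then~$|S(\delta)|\geq\varepsilon n$.
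\end{enumerate}
\end{thm}

\subsection{Related work and open questions}

Dupont and Fres\'an~\cite{DF} extended~\cite{Dup} to the polylogarithm, again with rational coefficients. The integral extensions with period~$(k-1)!\,\zeta(k)$ are the torsors that Deligne extracted from the fundamental group of~$\mathbb{P}^1-\{0,1,\infty\}$ in~\cite[\S3, \S16]{Del}. Their arithmetic is known and is recalled in~\S\ref{sec: integral}; what Theorem~\ref{thm: extensions} adds is their exact position in the cohomology of~$(Y_n,\partial Y_n)$. The proof of Theorem~\ref{thm: cost} uses a Galois element in the way Adams operations are used for the~$e$-invariant~\cite{Ada}. Related integrality questions for the Galois action on the fundamental group are studied by Ihara~\cite{Iha}. Cellular integrals of small dimension are tabulated in~\cite{Bro16}, and Brown and Zudilin~\cite{BZ} study a family with~$n=5$ and a single intermediate weight.

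We also show that~$\Z^{(n)}$ is one of the motives of~$\overline{\M}_{0,n+3}$ considered by Brown, even over~$\ZZ$ (Proposition~\ref{prop: moduli}). This answers another question from~\cite[\S1.3]{Dup}.

Two things are not proved here. We cannot remove the condition on~$h_n$ from Theorem~\ref{thm: cellular} for odd~$n\geq7$, although it asks for much less than~$h_n=1$. Nor do we decide whether a non-cellular pair of boundary divisors of~$\overline{\M}_{0,n+3}$ can give the rank two motive of~$\zeta(n)$: the period might then be as large as~$(n-1)!\,\zeta(n)$.

\subsection{Contents}

Section~\ref{sec: integral} describes integral structures and the extensions between Tate objects. Theorems~\ref{thm: cycles} and~\ref{thm: extensions} are proved in~\S\ref{sec: zeta}, Theorem~\ref{thm: cost} and its corollary in~\S\ref{sec: cost}, and Theorem~\ref{thm: cellular} in~\S\ref{sec: moduli}.

\section{Integral structures and their periods}\label{sec: integral}

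This section fixes notation and puts known results in the form that we need.

\subsection{Integral structures}

Let~$\MT$ be the category of mixed Tate motives over~$\ZZ$~\cite{DG}. An object~$M$ has a weight filtration~$W$, a Betti realization~$M_\B$, and a graded de Rham realization~$M_\dR=\bigoplus_k(M_\dR)_{2k}$, which we view inside~$M_\C=M_\B\otimes\C$. For every prime~$p$, the group~$G=\mathrm{Gal}(\overline\Q/\Q)$ acts on~$M_\B\otimes\Q_p$. It acts on~$\gr^W_{2k}$ through~$\chi^{-k}$, where~$\chi:G\to\ZZ_p^\times$ is the cyclotomic character. The group~$\Ext^1(\Q(-k),\Q(0))$ vanishes unless~$k\geq3$ is odd, and then the period identifies it with the line spanned by~$\zeta(k)$ in~$\C/(2\pi i)^k\Q$.

\begin{defi}[after~{\cite[\S1]{Del}}]
An \emph{integral structure} on~$M$ is a lattice~$M_\ZZ\subset M_\B$ such that~$M_\ZZ\otimes\ZZ_p$ is stable under~$G$ for every~$p$.
\end{defi}

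Subobjects, quotients and duals inherit integral structures. If~$M$ is a cohomology group of a pair of varieties over~$\Q$, then the image of the integral singular cohomology is an integral structure, by comparison with \'etale cohomology. We write~$\ZZ(-k)$ for~$\Q(-k)$ with its standard lattice.

By von Staudt's theorem,~$w_k$ is the largest integer~$w$ such that~$a^k\equiv1\pmod w$ for all~$a$ prime to~$w$. For~$k$ even this gives
\begin{equation}\label{eq: w}
w_k=2\prod_{(p-1)\mid k}p^{1+\ord_p(k)}\ .
\end{equation}
We put~$b_2=3$, and for~$p$ odd we fix a topological generator~$b_p$ of~$\ZZ_p^\times$. Then
\begin{equation}\label{eq: b}
\ord_p(b_p^{\,k}-1)=\ord_p(w_k)\qquad(k\geq1)\ .
\end{equation}

\subsection{Extensions between Tate objects}

Let~$k\geq2$. Consider an extension~$E$ of~$\Q(-k)$ by~$\Q(0)$, with a basis~$(e_0,e_k)$ of~$E_\B$ formed by the standard generator of~$\ZZ(0)$ and a lift of that of~$\ZZ(-k)$. Its \emph{period} is the number~$z$ such that
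$$(2\pi i)^ke_k+z\,e_0\in(E_\dR)_{2k}\ .$$
The period determines~$(E,e_0,e_k)$, and it can be any element of~$\Q\,\zeta(k)+\Q\,(2\pi i)^k$. The formula
$$\chi(g)^k\,g\,e_k=e_k+\kappa_{z,p}(g)\,e_0\qquad(g\in G)$$
defines a cocycle~$\kappa_{z,p}$ with values in~$\Q_p(k)$. It is~$\Q$-linear in~$z$, and for~$z=(2\pi i)^k$ it is the coboundary~$1-\chi^k$. The lattice~$\ZZ e_0\oplus\ZZ e_k$ is an integral structure if and only if~$z$ belongs to the group
$$\Lambda_k=\{z:\ \kappa_{z,p}\text{ takes its values in }\ZZ_p\text{ for every }p\}\ .$$
Thus~$\Ext^1(\ZZ(-k),\ZZ(0))=\Lambda_k/(2\pi i)^k\ZZ$.

For a compatible system~$(\zeta_{p^r})$ of primitive roots of unity, the Deligne--Soul\'e element is
$$\gamma_{k,p}=\Big(\mathrm{cores}_{\Q(\zeta_{p^r})/\Q}\big((1-\zeta_{p^r})\otimes\zeta_{p^r}^{\otimes(k-1)}\big)\Big)_{r\geq1}\in\varprojlim_rH^1(G,\ZZ/p^r(k))=H^1(G,\ZZ_p(k))\ .$$
We use the following known results, in which~$k\geq3$ is odd.
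\begin{enumerate}[(K1)]
\item For every~$p$ and for~$z=(k-1)!\,\zeta(k)$, the class of~$\kappa_{z,p}$ in~$H^1(G,\Q_p(k))$ is~$\pm(1-p^{k-1})^{-1}\gamma_{k,p}$. This is due to Deligne and Beilinson; see~\cite[\S3, \S16]{Del} and~\cite[\S9]{HW}.
\item For~$p$ odd,~$H^1(G,\ZZ_p(k))$ is free of rank one over~$\ZZ_p$, and the index of~$\ZZ_p\gamma_{k,p}$ is the order of~$H^2(\ZZ[1/p],\ZZ_p(k))$~\cite[\S6]{BK}. This order is the~$p$-part of~$h_k$~\cite[VI.8]{Wei}.
\item The integer~$h_k$ is odd. An odd prime divides none of the~$h_k$ if and only if it satisfies the Kummer--Vandiver conjecture; in particular~$3\nmid h_k$. Moreover~$h_3=1$. For these facts see~\cite{Kur} and~\cite[VI.10]{Wei}. Finally~$h_5=1$~\cite{DEKM}.
\end{enumerate}

\begin{prop}\label{prop: Lambda}
We have
$$\Lambda_k=\frac{(2\pi i)^k}{w_k}\,\ZZ\quad(k\text{ even})\ ,\qquad\qquad\Lambda_k=\frac{(k-1)!\,\zeta(k)}{h_k}\,\ZZ\ \oplus\ \frac{(2\pi i)^k}{2}\,\ZZ\quad(k\text{ odd})\ .$$
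\end{prop}

\begin{proof}
For~$r\in\Q$, the cocycles~$r(1-\chi^k)$ are integral for all~$p$ if and only if~$r\,w_k\in\ZZ$. This settles the even case.

Let~$k$ be odd and let~$\iota\in G$ be complex conjugation. It acts on~$E_\B$, and its antilinear extension to~$E_\C$ fixes~$E_\dR$. Hence~$\kappa_{x,p}(\iota)=0$ for~$x$ real. Suppose that~$\kappa_{x,p}+r(1-\chi^k)$ is integral, with~$x$ real and~$r\in\Q_p$. Its value at~$\iota$ is~$2r$, so~$2r\in\ZZ_p$ and both summands are integral. This shows that~$\Lambda_k=(\Lambda_k\cap\R)\oplus\frac12(2\pi i)^k\ZZ$. It also shows that a real period~$x$ lies in~$\Lambda_k$ if and only if, for all~$p$, the class of~$\kappa_{x,p}$ comes from~$H^1(G,\ZZ_p(k))$.

Write~$x=t\,(k-1)!\,\zeta(k)$. For~$p$ odd, (K1) and (K2) turn this condition into~$\ord_p(t\,h_k)\geq0$. As~$h_k$ is odd, the same holds for~$p=2$ provided that~$\gamma_{k,2}$ is not divisible by~$2$ modulo torsion. The torsion of~$H^1(G,\ZZ_2(k))$ is generated by~$(1-\chi^k)/2$, whose reduction in~$H^1(G,\ZZ/2)=\Q^\times/\Q^{\times2}$ is~$-1$. The reduction of~$\gamma_{k,2}$ is~$1-\zeta_2=2$. Since neither~$2$ nor~$-2$ is a square, we are done.
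\end{proof}

\section{Computation of the zeta motives over the integers}\label{sec: zeta}

We evaluate the periods of the cycles~$\Gamma_j$, and prove that they form a basis by intersecting them with explicit submanifolds.

\subsection{The zeta motives}

In~$\mathbb{A}^n_\Q$ let~$A_n=\{x_1\cdots x_n=1\}$ and~$B_n=\{\prod_lx_l(1-x_l)=0\}$. Blow up the point~$(1,\ldots,1)$, let~$Y_n$ be the complement of the strict transform of~$A_n$, and let~$\partial Y_n\subset Y_n$ be the preimage of~$B_n$. The variety~$Y_n$ contains~$\mathbb{A}^n-A_n$. It is affine, being the chart of the blow-up on which~$1-x_1\cdots x_n$ generates the ideal of the center. We denote by~$\square$ the strict transform of~$[0,1]^n$. Put~$\omega_0=dx_1\cdots dx_n$ and
$$\omega_k=R_{n-k}(x_1\cdots x_n)\,dx_1\cdots dx_n\quad(2\leq k\leq n)\ ,\qquad\text{where }R_d(t)=\sum_{m\geq1}m^dt^{m-1}\in\Q(t)\ .$$

We take the following facts from~\cite[Propositions 3.6, 3.7 and 4.12, Theorems 4.7 and 4.9]{Dup}. The group~$\Z^{(n)}=H^n(Y_n,\partial Y_n)$ is an object of~$\MT$, and is an extension of~$\Q(-2)\oplus\cdots\oplus\Q(-n)$ by~$\Q(0)$. Integrable forms are regular on~$Y_n$. The forms~$\omega_0,\omega_2,\ldots,\omega_n$ are integrable, and their classes are a basis of~$\Z^{(n)}_\dR$, with~$[\omega_k]$ of weight~$2k$. Their integrals over~$\square$ are~$1,\zeta(2),\ldots,\zeta(n)$. The numbers~$a_k(\omega)$ are by definition the coordinates of~$[\omega]$ in this basis.

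\subsection{The cycles~$\Gamma_j$}\label{par: cycles}

On the chain \eqref{eq: Gamma} we have~$x_1\cdots x_n=e^{-u}\neq1$, and the face~$s_l=0$ is sent to~$\{x_l=1\}$. So~$\Gamma_j$ defines a class in~$H_n(Y_n,\partial Y_n;\ZZ)$. The pullback of~$dx_1\cdots dx_n$ is~$\pm u^{n-1}e^{-u}\,du\,ds$, where~$ds=ds_1\cdots ds_{n-1}$ gives~$\Delta$ the volume~$1/(n-1)!$. We orient the circle counterclockwise, and~$\Delta$ in such a way that
\begin{equation}\label{eq: contour}
\int_{\Gamma_j}f\,dx_1\cdots dx_n=\oint_{|u-2\pi ij|=1}u^{n-1}e^{-u}\left(\int_\Delta f(e^{-s_1u},\ldots,e^{-s_nu})\,ds\right)du\ .
\end{equation}

\begin{lem}\label{lem: periods}
We have~$\int_{\Gamma_j}\omega_0=0$ and~$\int_{\Gamma_j}\omega_k=(2\pi i)^k\,j^{k-1}/(k-1)!$ for~$2\leq k\leq n$.
\end{lem}

\begin{proof}
For~$\omega_0$ the integrand in \eqref{eq: contour} is an entire function of~$u$. For~$\omega_k$ we use the identity~$e^{-u}R_d(e^{-u})=(-\partial_u)^d(e^u-1)^{-1}$ and integrate by parts~$n-k$ times:
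$$\int_{\Gamma_j}\omega_k=\oint\frac{u^{n-1}}{(n-1)!}\,(-\partial_u)^{n-k}\Big(\frac1{e^u-1}\Big)du=\oint\frac{u^{k-1}}{(k-1)!}\,\frac{du}{e^u-1}=2\pi i\,\frac{(2\pi ij)^{k-1}}{(k-1)!}\ .\qedhere$$
\end{proof}

\begin{prop}\label{prop: basis}
The classes of~$\square,\Gamma_1,\ldots,\Gamma_{n-1}$ form a basis of~$H_n(Y_n,\partial Y_n;\ZZ)$.
\end{prop}

\begin{proof}
Since~$Y_n$ is affine,~$H^{n+1}(Y_n,\partial Y_n;\ZZ)$ vanishes. So~$H_n(Y_n,\partial Y_n;\ZZ)$ has no torsion, and is free of rank~$n$. It suffices to find~$n$ integral cohomology classes whose pairings with our cycles have determinant~$\pm1$. Consider the real~$n$-dimensional manifolds
\begin{align*}
C_0&=\{\mathrm{Re}\,x_1=\cdots=\mathrm{Re}\,x_n=\tfrac12\}-A_n(\C)\ ,\\
C_r&=\{e^{-2\pi ir/n}(\rho_1,\ldots,\rho_n):\ \rho_l>0,\ \rho_1\cdots\rho_n>1\}\qquad(1\leq r\leq n-1)\ .
\end{align*}
Their closures in~$\C^n$ are obtained by adding points of~$A_n$, and do not meet~$B_n$. Hence they are closed orientable submanifolds of~$Y_n(\C)$, disjoint from~$\partial Y_n$. Their Thom classes give elements of~$H^n(Y_n,\partial Y_n;\ZZ)$, which are evaluated by counting intersections.

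The cycle~$\square$ meets~$C_0$ once, transversally, and does not meet~$C_r$ for~$r\geq1$. Now let~$j,r\geq1$. If~$\Gamma_j(u,s)\in C_r$, then~$e^{-u}$ is real and larger than~$1$, which forces~$u=2\pi ij-1$. The remaining condition is~$js_l=m_l+r/n$, with integers~$m_l\geq0$ of sum~$j-r$. It has no solution if~$j<r$. If~$j=r$ its only solution is the barycenter of~$\Delta$. To check transversality there, write~$u=2\pi ij+e^{i\theta}$. The manifold~$C_r$ is locally defined by fixing the arguments of the~$x_l$. On~$\Gamma_j$ these are the functions~$-s_l(2\pi j+\sin\theta)$, which are local coordinates near~$\theta=\pi$. The intersection matrix is therefore triangular with diagonal entries~$\pm1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm: cycles}]
Assertion (1) follows from Lemma~\ref{lem: periods} by linearity. Assertion (2) follows from Proposition~\ref{prop: basis}, using the de Rham basis formed by~$[\omega_0]$ and the~$(k-1)!\,[\omega_k]$.

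For (3), let~$F(j)$ be the polynomial in (1), and let~$\mathsf{D}$ be the operator~$F(j)\mapsto F(j+1)-F(j)$. Since~$F(0)=0$, the integral of~$\omega$ over~$\Theta_m=\sum_{j=1}^m(-1)^{m-j}\binom mj\Gamma_j$ is~$(\mathsf{D}^mF)(0)$. On polynomials of degree less than~$n$ we have~$\mathsf{D}^n=0$ and~$\log(1+\mathsf{D})=\partial_j$. Thus
$$\sum_{m<n}\lambda_{k,m}\int_{\Theta_m}\omega=F^{(k-1)}(0)=(2\pi i)^ka_k(\omega)\ .$$
This property determines the class of~$\sigma_k$, because integrable forms span~$\Z^{(n)}_\dR$. The claim on denominators holds because~$\square,\Theta_1,\ldots,\Theta_{n-1}$ is again a~$\ZZ$-basis.
\end{proof}

\subsection{The extensions~$\mathcal{E}_k$}

We define elements of~$\Z^{(n)}_\C$ by
\begin{equation}\label{eq: ek}
e_0=[\omega_0]\ ,\qquad(k-1)!\,[\omega_k]=(2\pi i)^ke_k+(k-1)!\,\zeta(k)\,e_0\quad(2\leq k\leq n)\ .
\end{equation}
On the basis~$\square,\Gamma_1,\ldots,\Gamma_{n-1}$, the class~$e_0$ takes the values~$(1,0,\ldots,0)$, and~$e_k$ takes the values $(0,1,2^{k-1},\ldots,(n-1)^{k-1})$.

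\begin{proof}[Proof of Theorem~\ref{thm: extensions}]
These values show that~$e_0$ and~$e_k$ are integral and span a saturated sublattice. So they are a basis of the lattice of~$\mathcal{E}_k$, and by \eqref{eq: ek} the period is~$(k-1)!\,\zeta(k)$. For~$k$ even, Euler's formula says that this number is~$-\frac{B_k}{2k}(2\pi i)^k$. Both assertions now follow from Proposition~\ref{prop: Lambda}.
\end{proof}

\begin{rem}\label{rem: polynomials}
A polynomial of degree less than~$n$ which is integral at~$0,1,\ldots,n-1$ is integral on~$\ZZ$. Hence~$e_k\mapsto j^{k-1}$ identifies the lattice of~$\Z^{(n)}/\Q(0)$ with the integer-valued polynomials in~$j$ of degree less than~$n$ that vanish at~$0$. The odd zeta motive of~\cite{Dup} is the preimage of the even polynomials.
\end{rem}

\section{The cost of vanishing}\label{sec: cost}

We now let~$M$ be any object of~$\MT$ with weights in~$[0,2n]$, endowed with an integral structure, and we fix~$\sigma\in\mathrm{Hom}(M_\ZZ,\ZZ)$.

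\subsection{Integral classes of zeta type}

\begin{defi}\label{def: main}
Let~$M_\sigma$ be the quotient of~$M$ by the largest subobject on whose Betti realization~$\sigma$ vanishes. We put
$$S(\sigma)=\{k:\ 0<k<n,\ \gr^W_{2k}M_\sigma\neq0\}\ .$$
A class~$v\in(M_\dR)_{2n}$ is \emph{integral} if~$v\equiv(2\pi i)^n\beta$ modulo~$W_{2n-2}M_\C$ for some~$\beta\in M_\ZZ$. It is \emph{of zeta type} if its image in~$M_\sigma$ lies in a subobject whose weights belong to~$\{0,2n\}$.
\end{defi}

In the language of~\cite{Bro17},~$k\in S(\sigma)$ means that some de Rham class of weight~$2k$ has a non-zero motivic period along~$\sigma$. In particular, the parts of~$M$ which~$\sigma$ does not see play no role. If~$M_\sigma/W_0M_\sigma$ is semisimple, then every~$v$ is of zeta type. This happens when all the elements of~$S(\sigma)$ have the parity of~$n$, since~$\Ext^1(\Q(-k),\Q(0))=0$ for~$k$ even.

\begin{ex}
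Suppose that~$M=H^n(U,D)$, with~$U$ smooth and affine of dimension~$n$ and~$D$ a divisor. Let~$\omega$ be a logarithmic~$n$-form on~$U$ whose periods on~$H_n(U;\ZZ)$ lie in~$(2\pi i)^n\ZZ$; for instance~$\mathrm{dlog}f_1\wedge\cdots\wedge\mathrm{dlog}f_n$ with units~$f_l$. Then~$[\omega]$ is integral. Indeed~$H^n(U,D;\ZZ)\to H^n(U;\ZZ)$ is onto because~$H^n(D;\ZZ)=0$, and its kernel comes from~$H^{n-1}(D)$, whose weights are at most~$2n-2$.
\end{ex}

\begin{ex}
By Remark~\ref{rem: polynomials}, the polynomial~$\binom j{n-1}$ shows that~$[\omega_n]$ is integral in~$\Z^{(n)}$. For~$n$ odd, the polynomial~$\binom j{n-1}+\binom{-j}{n-1}$ shows that~$2[\omega_n]$ is integral in the odd zeta motive. These classes have periods~$\zeta(n)$ and~$2\zeta(n)$ along~$\square$.
\end{ex}

\subsection{The obstruction}

By Proposition~\ref{prop: Lambda}, assertions (1) and (2) of Theorem~\ref{thm: cost} are contained in the next statement.

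\begin{thm}\label{thm: obstruction}
If~$v$ is integral and of zeta type, then~$w(S(\sigma))\,\langle\sigma,v\rangle\in\Lambda_n$.
\end{thm}

\begin{proof}
Write~$S=S(\sigma)$. We may replace~$M$ by~$M_\sigma$, with the quotient lattice, and assume that~$v\neq0$. Let~$\beta\in M_\ZZ$ be as in Definition~\ref{def: main}, and let~$\bar\beta$ be its image in~$\gr^W_{2n}M_\B$. Since~$v$ is of zeta type, there is a subobject~$E\subset M$ containing~$W_0M$, such that~$v\in E_\dR$ and~$E/W_0M\cong\Q(-n)$. The Betti realization of~$E/W_0M$ is the line~$\Q\bar\beta$. We put~$E_\ZZ=E_\B\cap M_\ZZ$.

We claim that~$w(S)\bar\beta$ lies in the image of~$E_\ZZ$. It is enough to check this after tensoring with~$\ZZ_p$, for every~$p$. Choose~$g\in G$ with~$\chi(g)=b_p^{-1}$, so that~$g$ acts on~$\gr^W_{2k}$ by~$b_p^{\,k}$, and put
$$\beta_p=\prod_{k\in S}(g-b_p^{\,k})\,\beta\ \in M_\ZZ\otimes\ZZ_p\ .$$
The image of~$\beta$ in~$M/E$ lies in~$W_{2n-2}(M/E)$. The weights of this object are the~$2k$ with~$k\in S$, so it is killed by the product above. Hence~$\beta_p\in E_\ZZ\otimes\ZZ_p$. The image of~$\beta_p$ in~$\gr^W_{2n}$ is~$\prod_{k\in S}(b_p^{\,n}-b_p^{\,k})\,\bar\beta$, which by \eqref{eq: b} is a~$p$-adic unit times~$w(S)\bar\beta$. This proves the claim.

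Let~$\beta'\in E_\ZZ$ be a lift of~$w(S)\bar\beta$. Then
$$w(S)\,v=(2\pi i)^n\beta'+y\qquad\text{with }y\in W_0M_\C\ .$$
As~$W_0M$ is a sum of copies of~$\Q(0)$, the form~$\sigma$ restricts to a morphism of motives~$W_0M\to\Q(0)$. Push~$E$ out along this morphism, and take the image of~$\beta'$ as second basis vector. We get an extension of~$\Q(-n)$ by~$\Q(0)$ with period~$z=\sigma(y)$. Its cocycles are~$g\mapsto\sigma(\chi(g)^ng\beta'-\beta')$, and they take their values in~$\ZZ_p$ because~$M_\ZZ\otimes\ZZ_p$ is stable. So~$z\in\Lambda_n$. Finally
$$w(S)\,\langle\sigma,v\rangle=(2\pi i)^n\sigma(\beta')+z\in\Lambda_n\ .\qedhere$$
\end{proof}

\begin{proof}[Proof of Corollary~\ref{coro: quarter}]
Since~$3\nmid h_n$, we have~$\ord_3w(S)\geq\ord_3((2m)!)-\ord_3(c)$. An even element of~$S$ contributes nothing to the left-hand side. By \eqref{eq: w}, an odd element~$n-2l$, where~$1\leq l\leq m$, contributes~$1+\ord_3(l)$. So~$\ord_3w(S)$ is at most~$\ord_3(m!)$ plus the number of odd elements of~$S$.
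\end{proof}

\subsection{Optimality}

We prove the converse in Theorem~\ref{thm: cost} by putting a new lattice on a submotive of~$\Z^{(n)}$.

\begin{prop}
Let~$n\geq3$ be odd, let~$S\subset\{3,5,\ldots,n-2\}$ and~$S'=S\cup\{n\}$, and let~$M=\sum_{k\in S'}\mathcal{E}_k\subset\Z^{(n)}$. There are an integral structure on~$M$ and a class~$\sigma\in\mathrm{Hom}(M_\ZZ,\ZZ)$ such that~$S(\sigma)=S$, the class~$v=\frac{(n-1)!}{w(S)}[\omega_n]$ is integral and of zeta type, and~$\mathrm{Re}\,\langle\sigma,v\rangle=\frac{(n-1)!}{w(S)}\,\zeta(n)$.
\end{prop}

\begin{proof}
Let~$f_0$ and~$(f_k)_{k\in S'}$ form the basis of~$M_\B^\vee$ dual to the classes \eqref{eq: ek}. Fix a prime~$p$, and write~$\kappa_k$ for the cocycle attached to~$(k-1)!\,\zeta(k)$. Then
$$gf_k=\chi(g)^kf_k\ ,\qquad gf_0=f_0-\sum_{k\in S'}\kappa_k(g)f_k\ .$$
We construct a stable lattice~$L_p\subset M^\vee_\B\otimes\Q_p$ such that
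\begin{equation}\label{eq: Lp}
\langle L_p,e_0\rangle=\ZZ_p\qquad\text{and}\qquad L_p\cap\Q_pf_n=w(S)\,\ZZ_pf_n\ .
\end{equation}
If~$p>n$, then~$p\nmid w(S)$ and we take the lattice spanned by~$f_0$ and the~$f_k$.

Let~$p\leq n$. Let~$T\subset\bigoplus_{k\in S'}\ZZ_p(k)$ be the span of the vectors~$(a^{k-1})_{k\in S'}$ for~$a\in\ZZ_p^\times$. It is a stable lattice, namely the image of~$\ZZ_p[[\ZZ_p^\times]](1)$ under the moment maps. By Kummer theory and Shapiro's lemma, the norm compatible system~$(1-\zeta_{p^r})_r$ defines a class in~$H^1(G,\ZZ_p[[\ZZ_p^\times]](1))$, whose moments are the~$\gamma_{k,p}$. So~$(\gamma_{k,p})_{k\in S'}$ comes from~$H^1(G,T)$. By (K1) the class of~$\kappa_k$ is~$\epsilon_k\gamma_{k,p}$, with~$\epsilon_k\in\ZZ_p^\times$. Put~$T'=\{\sum_k\epsilon_kt_kf_k:(t_k)\in T\}$. The cocycle~$g\mapsto gf_0-f_0$ is then cohomologous to a cocycle with values in~$T'$. In other words, there is~$f_0'\in f_0+\sum_{k\in S'}\Q_pf_k$ such that~$L_p=\ZZ_pf_0'\oplus T'$ is stable.

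The numbers~$\pm b_p^{\,m}$,~$m\geq0$, are dense in~$\ZZ_p^\times$, and the exponents~$k-1$ are even. Hence~$T$ consists of the vectors~$(F(b_p^{\,k-1}))_{k\in S'}$ with~$F\in\ZZ_p[X]$. The coordinates indexed by~$S$ vanish if and only if~$F$ is divisible by~$\prod_{k\in S}(X-b_p^{\,k-1})$. By \eqref{eq: b}, the last coordinate then runs through~$w(S)\ZZ_p$. This proves \eqref{eq: Lp}.

The~$L_p$ are the completions of a lattice~$L\subset M_\B^\vee$, and we let~$M_\ZZ$ be its dual. Since~$L\cap\Q f_n=w(S)\ZZ f_n$, the image of~$M_\ZZ$ in~$\gr^W_{2n}$ is generated by~$e_n/w(S)$. Thus~$v$ is integral by \eqref{eq: ek}, and it is of zeta type because it lies in~$\mathcal{E}_n$. By \eqref{eq: Lp} we can choose~$\sigma\in L$ with~$\sigma(e_0)=1$. For~$k\in S'$ the number~$(2\pi i)^k$ is imaginary, so~$\mathrm{Re}\,\langle\sigma,[\omega_k]\rangle=\zeta(k)\neq0$. This gives both~$S(\sigma)=S$ and the period of~$v$.
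\end{proof}

\section{Moduli space motives}\label{sec: moduli}

Write~$\M=\M_{0,n+3}$ and~$\overline\M=\overline\M_{0,n+3}$. If~$A$ and~$B$ are unions of boundary divisors without a common component, then
$$m(A,B)=H^n(\overline\M-A,\ B-A\cap B)$$
is an object of~$\MT$ with weights in~$[0,2n]$~\cite{GM}. We first recognize~$\Z^{(n)}$ among these motives, and then apply Theorem~\ref{thm: cost} to the cellular ones.

\subsection{The zeta motive as a moduli space motive}

Call the marked points~$0,t_1,\ldots,t_{n+1},\infty$. The cross-ratios~$x_l=t_l/t_{l+1}$ are the \emph{cubical coordinates}. They define a morphism~$\overline\M\to(\mathbb{P}^1)^n$, which embeds~$\M$ as an open subset of~$\mathbb{A}^n-(A_n\cup B_n)$. The cell~$0<t_1<\cdots<t_{n+1}$ becomes~$(0,1)^n$.

\begin{prop}\label{prop: moduli}
There are boundary divisors~$A,B$ and an isomorphism~$\Z^{(n)}\cong m(A,B)$ which respects the integral structures.
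\end{prop}

\begin{proof}
Let~$V\subset\overline\M$ be the preimage of~$\mathbb{A}^n$. The map~$[t_2-t_1:\cdots:t_{n+1}-t_n]$ is a morphism~$\overline\M\to\mathbb{P}^{n-1}$: one forgets the point~$0$ and applies Kapranov's morphism~\cite{Kap}. Near the fiber of~$V$ over~$(1,\ldots,1)$ the ratios of the~$t_l$ are units, so~$[1-x_1:\cdots:1-x_n]$ is a morphism there too. Thus~$V\to\mathbb{A}^n$ lifts to a proper birational morphism~$q$ from~$V$ to the blow-up. The complement~$A$ of~$q^{-1}(Y_n)$ in~$\overline\M$ is a divisor disjoint from~$\M$, hence a boundary divisor.

Since~$Y_n$ is smooth, the exceptional locus of~$q^{-1}(Y_n)\to Y_n$ is a divisor. It is contained in the boundary, and is the preimage of a closed subset~$Z\subset Y_n$ of dimension at most~$n-2$. Let~$B$ be the closure of~$q^{-1}(\partial Y_n\cup Z)$. By excision,~$m(A,B)=H^n(Y_n,\partial Y_n\cup Z)$ with integer coefficients. As~$Z$ is affine,~$H^r(Z,Z\cap\partial Y_n;\ZZ)=0$ for~$r\geq n-1$. The long exact sequence of a triple now shows that~$q^*:\Z^{(n)}\to m(A,B)$ is bijective on integral cohomology, hence is an isomorphism.
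\end{proof}

\subsection{Cellular motives}

Let~$\delta$ and~$\delta'$ be connected components of~$\M(\R)$. Let~$B$ (resp.~$A$) be the union of the boundary divisors which meet the closure of~$\delta$ (resp.~$\delta'$). When~$A$ and~$B$ have no common component we call~$m(A,B)$ a \emph{cellular motive} of dimension~$n$. The closure of~$\delta$ then avoids~$A$ and defines an integral homology class, still denoted by~$\delta$. In cubical coordinates~$y_l$ for which~$\delta'=(0,1)^n$, the \emph{cell form} is
$$\omega_{\delta'}=\frac{dy_1\cdots dy_n}{y_1(1-y_1)\cdots y_n(1-y_n)}\ .$$
It has simple poles along~$A$ and no other pole on~$\overline\M$~\cite[\S3.2]{Bro16}. So it defines a class in~$(m(A,B)_\dR)_{2n}$, and we put~$I=\int_\delta\omega_{\delta'}\in\R$.

\begin{lem}\label{lem: integral}
The class~$[\omega_{\delta'}]$ is integral.
\end{lem}

\begin{proof}
The open cell~$\delta'$ is closed in~$\overline\M-A$ and disjoint from~$B$. Let~$\beta\in m(A,B)_\ZZ$ be the image of its Thom class. The functions~$y_l/(1-y_l)$ embed~$\M$ in~$\mathbb{G}_m^n$. They identify~$\delta'$ with~$\R_{>0}^n$, and~$\omega_{\delta'}$ with the standard logarithmic volume form. So, for a suitable orientation,~$[\omega_{\delta'}]-(2\pi i)^n\beta$ lies in the kernel of the restriction~$m(A,B)_\C\to H^n(\M;\C)$.

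The step~$F^n$ of the Hodge filtration of~$m(A,B)$ consists of the global~$n$-forms with logarithmic poles along~$A$, and these inject into~$H^n(\M;\C)$. The kernel is thus a Hodge--Tate substructure with~$F^n=0$. It is therefore contained in~$W_{2n-2}$.
\end{proof}

We bound~$I$ by comparison with
$$\xi_n=\int_{[0,1]^n}\eta\ ,\qquad\eta=\frac{dx_1\cdots dx_n}{(1-x_1x_2)(1-x_2x_3)\cdots(1-x_{n-1}x_n)}\ ,$$
where the~$x_l$ are cubical coordinates for~$\delta$. We recall some facts from~\cite[\S2 and \S7]{Bro09}. The components~$D$ of~$B$ correspond to the chords of an~$(n+3)$-gon. Each has a dihedral coordinate~$u_D$, which is a cross-ratio satisfying~$0<u_D<1$ on~$\delta$. The~$x_l$ are the dihedral coordinates of the successive chords issued from one vertex. The form~$\eta$ is invariant up to sign under the dihedral group, and
\begin{equation}\label{eq: monomial}
\omega_{\delta'}=\pm\prod_Du_D^{\alpha_D}\cdot\eta\ ,
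\end{equation}
where~$\alpha_D$ is the order of~$\omega_{\delta'}$ along~$D$. In our situation all the~$\alpha_D$ are non-negative.

\begin{lem}\label{lem: size}
We have~$0<|I|\leq\xi_n$. Moreover~$\xi_4=\frac3{40}\pi^4$, and~$\xi_n\leq\frac8{45}\pi^{n-1}$ for~$n\geq5$.
\end{lem}

\begin{proof}
The first assertion follows from \eqref{eq: monomial}. By a theorem of Tosi~\cite[Theorem 1]{Tos} we have~$\xi_2=\pi^2/6$, $\xi_4=3\pi^4/40$ and~$\xi_5=2\xi_4+\xi_2^2=8\pi^4/45$. Expanding~$\eta$ in geometric series shows that~$\xi_n$ is the upper left entry of the~$n$-th power of the Hilbert matrix~$\big(\frac1{a+b+1}\big)_{a,b\geq0}$. This matrix is a positive operator on~$\ell^2$, of norm at most~$\pi$ by Hilbert's inequality. Hence~$\xi_{n+1}\leq\pi\,\xi_n$.
\end{proof}

\begin{lem}\label{lem: w}
For~$n$ even we have~$w_n\leq2^{n+4}$.
\end{lem}

\begin{proof}
The odd part of~$w_n$ divides~$2^n-1$. If~$8\nmid n$, then its~$2$-part is at most~$16$, and we are done. Suppose that~$8\mid n$, and let~$p^a$ be an odd prime power dividing~$w_n$, so that~$\varphi(p^a)\mid n$. Either~$\varphi(p^a)$ divides~$n/2$, or~$p\equiv1\pmod8$ and~$2$ is a square modulo~$p^a$. In both cases~$p^a$ divides~$2^{n/2}-1$. Thus~$w_n\leq4n\,2^{n/2}\leq2^{n+4}$.
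\end{proof}

\subsection{Proof of Theorem~\ref{thm: cellular}}

We apply Theorem~\ref{thm: cost} to~$\sigma=\delta$ and~$v=[\omega_{\delta'}]$, which is integral by Lemma~\ref{lem: integral}. Suppose first that~$S(\delta)=\varnothing$, so that~$v$ is of zeta type. This is the case if~$m(A,B)$ has rank two, because~$\delta$ and~$\omega_{\delta'}$ show that the weights~$0$ and~$2n$ occur.

If~$n\geq6$ is even, then~$|I|\geq(2\pi)^n/w_n\geq\pi^n/16$ by Lemma~\ref{lem: w}. Since~$\pi/16>8/45$, this contradicts Lemma~\ref{lem: size}.

If~$n=4$, then~$|I|$ is a positive multiple of~$(2\pi)^4/240=\pi^4/15$ and is at most~$\xi_4=3\pi^4/40$. So~$|I|=\pi^4/15$ and~$\xi_4-|I|=\pi^4/120$. In particular some~$\alpha_D$ is positive. A heptagon has two classes of chords, so by dihedral symmetry we may assume that~$u_D=x_l$ with~$l\in\{1,2\}$. Then
$$\frac{\pi^4}{120}\geq\int_{[0,1]^4}(1-x_l)\,\eta\geq\int_{[0,1]^4}\frac{1-x_l}{1-x_3x_4}\,dx_1\cdots dx_4=\frac{\pi^2}{12}\ ,$$
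which is false because~$\pi^2<10$.

If~$n\geq5$ is odd, then~$|I|\geq(n-1)!\,\zeta(n)/h_n$. Lemma~\ref{lem: size} gives~$h_n>5\,(n-1)!/\pi^{n-1}$. For~$n=5$ this reads~$h_5>120/\pi^4>1$, contrary to (K3). This proves (1) and (2).

We turn to (3), and write~$S=S(\delta)$. The class~$v$ is again of zeta type, so~$I=c\,\zeta(n)$ with~$0<|c|\leq\pi^n$. Theorem~\ref{thm: cost} gives~$w(S)\geq(n-1)!/(2\pi)^n$, that is,
$$\sum_p\ord_p(w(S))\log p\ \geq\ n\log n-O(n)\ .$$
By \eqref{eq: w}, only the primes~$p\leq n$ contribute, and for~$p$ odd we have~$\ord_pw(S)\leq\sum_{k<n}\ord_pw_k\leq np/(p-1)^2$. By Mertens' estimate, for~$2\leq y\leq n$ the primes~$p>y$ contribute at most~$n(\log n-\log y+O(1))$. We can thus fix an absolute constant~$y$ such that, for~$n\geq y$, the primes~$p\leq y$ contribute at least~$n$. On the other hand, for every~$p$,
$$\ord_pw(S)\leq\sum_{k\in S}\big(2+\ord_p(n-k)\big)\leq5\,|S|+\sum_{a\geq4}\frac n{p^a}\leq5\,|S|+\frac n{p^3}\ .$$
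Since~$\sum_pp^{-3}\log p<\frac12$, we obtain~$n/2\leq5\,|S|\sum_{p\leq y}\log p$. This proves (3).\qed

\end{document}
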